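\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\aut}{\mathfrak{aut}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
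\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Specializations of wonderful compactifications]{Rigidity and non-rigidity of wonderful group compactifications under projective deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Li proved that the wonderful compactification $\bar G$ of a complex semisimple adjoint group $G$ is rigid under Fano deformation, and they expected the Fano hypothesis to be unnecessary. We prove this for the five exceptional groups and disprove it for $\PGL_3$, whose wonderful compactification has exactly one other smooth projective specialization. For every simple group $G\neq\PGL_3$, we show that a smooth projective specialization of $\bar G$ with nef anticanonical bundle is isomorphic to $\bar G$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

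All varieties are complex. A {\em specialization} of a smooth projective variety $X$ is the central fiber of a smooth projective family over the disk whose other fibers are isomorphic to $X$. One calls $X$ {\em rigid under projective deformation} if a smooth projective family over a connected base containing $X$ contains no other variety. When $H^1(X,T_X)=0$, this holds exactly when $X$ is its own only specialization. The model result is due to Hwang and Mok. Its one exception was found by Pasquier and Perrin, and shown to be unique by Hwang and Li.

\begin{thm}[\cite{Hw97,HM98,HM02,HM05,PP10,HL22}]\label{t.HM}
A rational homogeneous variety of Picard number one has no specialization other than itself, except for $B_3/P_2$. The latter has exactly one other specialization, the horospherical $G_2$-variety of Picard number one.
\end{thm}

Let $\bar G$ be the wonderful compactification of a semisimple adjoint group $G$, constructed by De Concini and Procesi \cite{dCP83}. It is a Fano manifold whose Picard number is the rank of $G$. Bien and Brion \cite{BB96} showed that $H^1(\bar G,T_{\bar G})=0$, and Fu and Li proved the following global statement.

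\begin{thm}[\cite{FL24}]\label{t.FL}
Every Fano specialization of $\bar G$ is isomorphic to $\bar G$.
\end{thm}

The introduction of \cite{FL24} states the expectation that $\bar G$ is rigid under projective deformation. Products have to be set aside here. Indeed, scaling the extension class of the Euler sequence specializes $\overline{\PGL_2\times\PGL_2}=\BP^3\times\BP^3$ to the non-homogeneous variety $\BP(\sO_{\BP^3}(-1)\oplus T_{\BP^3}(-1))$. So we consider simple groups.

Projection from the identity matrix embeds the Segre variety $\BP^2\times\BP^2\subset\BP(\mathfrak{gl}_3)$ into $\BP(\mathfrak{sl}_3)=\BP^7$. Regard this $\BP^7$ as a hyperplane of $\BP^8$, and let $Y$ be the blowup of $\BP^8$ along the projected Segre variety. By the {\em variety of minimal rational tangents} (VMRT) of a specialization we mean the set of tangent directions of the rational curves of minimal degree through a general point. Our main result is the following.

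\begin{thm}\label{t.main}
Let $G$ be a simple adjoint group and let $X_0$ be a specialization of $\bar G$.
\begin{itemize}
\item[(i)] If $G$ is of type $G_2,F_4,E_6,E_7$ or $E_8$, then $X_0\simeq\bar G$. Hence $\bar G$ is rigid under projective deformation.
\item[(ii)] If $G=\PGL_3$, then $X_0\simeq\bar G$ or $X_0\simeq Y$, and both cases occur. The divisor $-K_Y$ is nef and big, but not ample.
\item[(iii)] If $G\neq\PGL_3$, the following are equivalent: {\rm (a)} $X_0\simeq\bar G$; {\rm (b)} $-K_{X_0}$ is nef; {\rm (c)} the VMRT of $X_0$ is linearly non-degenerate.
\end{itemize}
\end{thm}

Thus, for $G$ simple, $\bar G$ is rigid in families of weak Fano manifolds if and only if $G\neq\PGL_3$. Since Fano specializations preserve products \cite{Li18}, Theorem \ref{t.main} implies Theorem \ref{t.FL}. For classical groups other than $\PGL_2$ and $\PGL_3$, we do not know whether (c) always holds. So their rigidity under arbitrary projective deformation remains open.

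We now describe the proof. The Fano hypothesis enters \cite{FL24} through the invariance of cones of divisors and through Akizuki--Nakano vanishing. Neither is available here. Instead we follow the canonical torsion-free connection of the symmetric space $G$ into the central fiber. The minimal rational curves define a vector bundle $\sM$ mapping to the relative tangent bundle, and the connection has no pole on $\sM$ (Proposition \ref{p.connection}), even if the limit VMRT is degenerate. Consequently the exponential map of $G$ has a limit.

If the VMRT is non-degenerate, we restrict to the closure of a maximal torus. The class of a general straight line in the limit is then a simplex formed by rays of the Weyl fan. The symmetries of this simplex, together with a count of boundary divisors, leave only $A_2$. If the VMRT is degenerate, the torus need not act on the family. For the exceptional groups we then use two different unipotent curves with the same tangent vector. They have a common limit, which contradicts the smoothness of the space of free rational curves.

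Several ingredients come from earlier work. From \cite{FL24} we take the smooth family of minimal rational curves, the movable divisor attached to a degenerate VMRT, and the passage to fixed loci of tori. Torsion-free connections were associated with non-degenerate VMRT structures of adjoint type by Hwang and Li \cite{HL24}. Proposition \ref{p.nef} follows the method of de Fernex and Hacon \cite{dFH11}. The double cover of a nilpotent orbit used in Section \ref{s.exc} occurs in the work of Achar and Henderson \cite{AH13} on affine Grassmannians.

Section 2 sets up the problem and constructs the specialization $Y$. Section 3 treats the limit connection and proves that (b) implies (c). Section 4 classifies the specializations with non-degenerate VMRT. Section 5 deals with the exceptional groups and $\PGL_3$.

\medskip
{\em Convention:} Simple roots are numbered as in Bourbaki. We regard $B_2$ as $C_2$ and $D_3$ as $A_3$. Since $\overline{\PGL_2}=\BP^3$ is covered by Theorem \ref{t.HM}, from now on $G$ is simple of rank $n\geq2$, and $X=\bar G$.

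\section{Rational curves on wonderful compactifications and their specializations}

\subsection{Wonderful compactifications}\label{s.wonderful}

Let $T\subset G$ be a maximal torus, $\ft\subset\fg$ the Lie algebras and $W$ the Weyl group. We write $\alpha_j$, $\omega_j$, $\omega_j^\vee$ for the simple roots, fundamental weights and fundamental coweights. Let $\theta$ be the highest root and $2\rho$ the sum of the positive roots. The following facts are in \cite[Section 6.1]{BK05}.

The group $\Pic X$ is the weight lattice. A dominant weight $\lambda$ corresponds to the morphism $X\to\BP\End(V_\lambda)$, and it is ample if and only if it is regular. The boundary divisors $D_j$ have classes $\alpha_j$, and
\[
-K_X=2\rho+\textstyle\sum_j\alpha_j .
\]
A Borel subgroup of $G\times G$, with unipotent radical $U^-\times U$, stabilizes $n$ further prime divisors $C_j$. These are the colors, and they have classes $\omega_j$. Their complement is the big cell $U^-\times{\mathbb A}^n\times U$, which meets every $D_j$. The coordinates of ${\mathbb A}^n$ are eigenfunctions of the Borel subgroup. The closure $\bar T\subset X$ is the toric variety of the fan of Weyl chambers.

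Classes of curves lie in the coroot lattice $Q^\vee$. We write $\beta\leq\beta'$ if $\beta'-\beta$ is a sum of positive coroots. Then $\beta<\beta'$ implies $A\cdot\beta<A\cdot\beta'$ for every ample $A$. A rational curve meeting $G$ is free. Its class is dominant, hence $\geq\theta^\vee$.

If $G$ is not of type $A$, put $\fm=\fg$ and let $\hat Z\subset\fm$ be the closure of the minimal nilpotent orbit. If $G=\PGL_{n+1}$, put $\fm=\mathfrak{gl}_{n+1}$ and let $\hat Z$ be the cone of matrices of rank at most one. In both cases there is a natural surjection $\fm\to\fg$. We put $Z=\BP\hat Z$.

\begin{thm}[\cite{BF15}]\label{t.BF}
The rational curves of class $\theta^\vee$ through $1\in G$ are parameterized by $Z$. The point $[e]\in Z$ corresponds to the closure of $\exp(\C e)$.
\end{thm}

\subsection{Specializations}\label{s.setup}

Let $X_0$ be a specialization of $X$. For a suitable projective embedding, its Hilbert point lies in the closure of the orbit of $X$ under the projective linear group. Hence $X_0$ is a fiber of a smooth projective family over an algebraic curve which is trivial away from this fiber. Let $\sX\to\Delta$ be the germ of that family, with coordinate $t$. Thus
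\[
\sX_0=X_0,\qquad \sX|_{\Delta^*}=X\times\Delta^* .
\]
Put $R=\C\{t\}$ and $K=R[t^{-1}]$. We allow finite base changes, and changes of the trivialization by elements of $\Aut(X)(K)$. We identify $\Pic\sX_0=H^2(\sX_0,{\mathbb Z})$ with $\Pic X$.

Fix a relatively ample class $A$, with respect to which all degrees are taken. Let $\sU\subset\sX$ be the complement of the closures of the $D_j\times\Delta^*$. It is affine over $\Delta$, because $A$ is a positive combination of the $\alpha_j$. Fix also a Borel subgroup of $G\times G$, and let $\sC_j\subset\sX$ be the closures of its colors. Then choose a very general point $x\in\sX_0$ and a section $\sigma$ through it. After a translation, $\sigma(t)=1\in G$ for $t\neq0$.

A {\em based curve} at a point $y$ is a non-constant morphism $\gamma$ from $\BP^1$ to the fiber through $y$, with $\gamma(0)=y$. We denote the coordinate on $\BP^1$ by $s$.

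\begin{lem}\label{l.curves}
{\rm (i)} Let $\gamma$ be a based curve at $x$. The space of based curves at the points $\sigma(t)$ is smooth over $\Delta$ at $\gamma$, of relative dimension $-K_X\cdot\gamma$. In particular the class of $\gamma$ is dominant.

{\rm (ii)} Let $\gamma_z$ be a meromorphic family of maps from $\BP^1$ to fibers of $\sX$, with $z$ in a smooth germ, which is holomorphic near $(s,z)=(0,0)$. Then $\deg\gamma_0\leq\deg\gamma_z$ for general $z$. If equality holds, the family is holomorphic along $\BP^1\times\{0\}$.
\end{lem}

\begin{proof}
All rational curves through a very general point are free \cite[II.3.11]{Ko96}, which gives (i). For (ii), write the family in a projective embedding by binary forms without common factor. At $z=0$ the degree drops by the number of their common zeros.
\end{proof}

The next lemma is a form of the Matsusaka--Mumford theorem \cite{MM64}.

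\begin{lem}\label{l.MM}
Let $\sX,\sX'$ be smooth projective schemes over $R$ with connected fibers. Suppose that an isomorphism of their generic fibers matches relatively ample classes, and is a local isomorphism at one point of $\sX_0$. Then it extends to an isomorphism $\sX\simeq\sX'$.
\end{lem}

\begin{proof}
The map is an isomorphism in codimension one, so it identifies the section rings of the two ample classes.
\end{proof}

\subsection{A non-trivial specialization of $\bar A_2$}

For $G=\PGL_3$, the variety $X$ is the blowup of $\BP(\mathfrak{gl}_3)$ along the Segre variety $Z$. Here $\omega_1$ is the hyperplane class, the exceptional divisor $E$ has class $2\omega_1-\omega_2$, and $-K_X=3(\omega_1+\omega_2)$.

\begin{prop}\label{p.example}
For each $a\geq1$ there is a smooth projective family $\sX^{(a)}\to\Delta$, with general fiber $\overline{\PGL_3}$ and central fiber $Y$, in which $(\xi,t)\mapsto[I+t^a\xi]$ extends to a chart near $(0,0)\in\mathfrak{sl}_3\times\Delta$. The classes $\omega_1$ and $\omega_1+\omega_2$ are nef on $Y$, and $-K_Y$ is not ample.
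\end{prop}

\begin{proof}
For $t\neq0$, identify $\BP(\mathfrak{sl}_3\oplus\C)$ with $\BP(\mathfrak{gl}_3)$ by $[\xi:z]\mapsto[zI+t^a\xi]$. The Segre variety becomes the image of
\[
Z\ni[u]\longmapsto[\,u-\tfrac13\tr(u)I:\tfrac13t^a\tr(u)\,].
\]
This is still an embedding for $t=0$, since the secant variety of $Z$ consists of singular matrices. Let $\sX^{(a)}$ be the blowup of $\BP(\mathfrak{sl}_3\oplus\C)\times\Delta$ along this copy of $Z\times\Delta$. It is smooth over $\Delta$, with central fiber $Y$.

The projected Segre variety in $\BP(\mathfrak{gl}_3/\C I)$ is the zero set of the cubics $I\wedge\xi\wedge\xi^2=I\wedge\xi\wedge\xi^\#$, where $\xi^\#$ is the adjugate matrix. Let $\xi$ have rank one. Then $\xi^\#=0$, and the differential of the adjugate has the four-dimensional image $\{u:u\xi=\xi u=0\}$. This space meets $\langle I,\xi\rangle$ in a line. So the differentials of the cubics have rank $3$, which is the codimension. Therefore the center of the blowup $Y\to\BP^8$ is cut out by cubics as a scheme, and $3\omega_1-E=\omega_1+\omega_2$ is globally generated on $Y$.

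The line of diagonal matrices in $\BP(\mathfrak{sl}_3)$ meets the center in three points. Its strict transform thus has anticanonical degree zero.
\end{proof}

\section{The limit of the canonical connection}

\subsection{The bundle of minimal rational curves}

We recall the construction of \cite[Section 3]{FL24}, which does not need the Fano hypothesis. Rational curves of degree at most $A\cdot\theta^\vee$ through a general point of $\sX_0$ are free. They deform to $X$, so they have class $\theta^\vee$. We call them {\em minimal}. In particular, a limit of curves of class $\theta^\vee$ passing through a general point of $\sX_0$ is irreducible and reduced.

Hence there is a Zariski open set $\sV\subset\sU$, containing $x$ and $G\times\Delta^*$, over which the pointed curves of class $\theta^\vee$ form a smooth projective family $p:\sK\to\sV$. By \cite[Theorems 3.3 and 3.4]{Ke02}, after shrinking $\sV\cap\sX_0$ the tangent map $\tau:\sK\to\BP T_{\sV/\Delta}$ is a finite morphism. Since $-K_Z$ is a positive multiple of $\tau^*\sO(1)$, all fibers $\sK_y$ are Fano. By Theorem \ref{t.HM}, and by \cite{Li18} in type $A$, either $\sK_y\simeq Z$, or $G$ is of type $B_3$ and $\sK_y$ is the horospherical $G_2$-variety.

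By Kodaira vanishing, $\sM=(p_*\tau^*\sO(1))^*$ is a vector bundle on $\sV$. We have $\sK\subset\BP\sM$, and we denote by $\hat Z_y\subset\sM_y$ the cone over $\sK_y$. There is a natural map
\[
\nu:\sM\longrightarrow T_{\sV/\Delta},
\]
whose image at $y$ is the linear span of the VMRT. As $\tau$ is finite,
\begin{equation}\label{e.kernel}
\ker\nu_y\cap\hat Z_y=0,\qquad \ker\nu_y\cap T_e\hat Z_y=0\ \text{ for general }e\in\hat Z_y .
\end{equation}

The identity component of the linear automorphism group of $\hat Z$ is the image of $\GL_{n+1}\times\GL_{n+1}$ in type $A$, of $\GL_{2n}$ in type $C$, and of $\C^*\times G$ otherwise \cite{De77}. Let $\fg=\bigoplus_{k=-2}^2\fg_k$ be the grading defined by $\theta^\vee$. For $0\neq e\in\fg_2$ we have $[\fg,e]=\C\theta^\vee\oplus\fg_1\oplus\fg_2$.

\begin{lem}\label{l.faithful}
An element of $\aut(\hat Z_y)$ which vanishes on the tangent space $T_e\hat Z_y$ at a general point $e$ is zero.
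\end{lem}

\begin{proof}
For the Segre cone, an endomorphism $P\otimes1+1\otimes Q$ vanishing on all $v'\otimes w$ and $v\otimes w'$ has $P$ and $Q$ scalar, so it is zero. For the Veronese cone, if $P\in\mathfrak{gl}_{2n}$ kills $v^2$ and all $vw$, then $P=0$.

Let $(c,z)\in\C\oplus\fg$ kill $\C\theta^\vee\oplus\fg_1\oplus\fg_2$. From $c\theta^\vee+[z,\theta^\vee]=0$ we get $c=0$ and $z\in\fg_0$. Then $z$ kills $\fg_1$, and by duality $\fg_{-1}$. These generate $\fg$, so $z=0$.

The horospherical cone lies in $\fl\oplus\C^7$, where $\fl$ is of type $G_2$. By \cite[Theorem 1.11]{Pa09} its Lie algebra is $(\C^2\oplus\fl)\ltimes\C^7$. Here $\C^2$ scales the two summands, and $u\in\C^7$ acts by $(z,v)\mapsto(0,zu)$. The open orbit contains $(e,0)$, where $e$ is a highest root vector of $\fl$, and the tangent space there is $[\fl,e]\oplus e\,\C^7$. By the previous case, an element killing this space lies in $\C^7$. It is then a vector killed by $\fl_1\oplus\fl_2$ and by the grading element, so it is zero.
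\end{proof}

\subsection{Regularity of the connection}

Over $t\neq0$, left translations trivialize $\sM$, with fiber $\fm$ and cone $\hat Z$. For sections $u,v$ of $\sM$, put
\[
\nabla_uv=\partial_{\nu(u)}v+\tfrac12[u,v].
\]
This is the canonical $G\times G$-invariant connection. It preserves the cones, its geodesics are the curves $g\exp(su)$, and its curvature is $-\frac14[[u,v],w]$. It is torsion-free, in the sense that
\begin{equation}\label{e.torsion}
\nu(\nabla_uv-\nabla_vu)=[\nu(u),\nu(v)],
\end{equation}
where the right side is the bracket of vector fields. Being algebraic, $\nabla$ has at most a pole along $\sX_0$.

\begin{prop}\label{p.connection}
If $u,v$ are local sections of $\sM$ on $\sV$, then so is $\nabla_uv$.
\end{prop}

\begin{proof}
Suppose that the maximal order $k$ of a pole of $\nabla_uv$ is positive. Then $\Gamma(u)v=(t^k\nabla_uv)|_{\sX_0}$ is a non-zero tensor. We evaluate it at a general point $y\in\sX_0$.

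The horizontal lift of $t^k\nu(u)$ is a holomorphic vector field on $\sM$ tangent to the family of cones. Over $y$ it is the vertical linear field $-\Gamma(u)$. Thus
\begin{equation}\label{e.G1}
\Gamma(u)\in\aut(\hat Z_y).
\end{equation}

Next, take $0\neq e\in\hat Z_y$ and deform the corresponding based curve to curves $\gamma_t$ of class $\theta^\vee$. Their velocities lift tautologically to vectors $e_t(s)\in\hat Z_{\gamma_t(s)}$, which are holomorphic near $(s,t)=(0,0)$, with $e_0(0)=e$. For $t\neq0$, Theorem \ref{t.BF} gives, in the left trivialization,
\[
e_t(s)=\frac{e_t(0)}{(1-b_1s)(1-b_2s)},
\]
where $1/b_1$ and $1/b_2$ are the points, possibly equal, at which $\gamma_t$ leaves $G$. Since $y\in\sU$, the numbers $b_1,b_2$ stay bounded as $t\to0$. The covariant derivative of $e_t$ along $\gamma_t$ at $s=0$ is $(b_1+b_2)e_t(0)$, so it is bounded. Multiplying by $t^k$ and letting $t\to0$, we obtain
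\begin{equation}\label{e.G2}
\Gamma(e)e=0\qquad(e\in\hat Z_y).
\end{equation}

Now let $e$ be general and $v\in T_e\hat Z_y$. Differentiating \eqref{e.G2} gives $\Gamma(e)v=-\Gamma(v)e$, and this vector lies in $T_e\hat Z_y$ by \eqref{e.G1}. By \eqref{e.torsion}, the vector $2\Gamma(e)v=\Gamma(e)v-\Gamma(v)e$ lies in $\ker\nu_y$. Hence $\Gamma(e)v=0$ by \eqref{e.kernel}, and $\Gamma(e)=0$ by Lemma \ref{l.faithful}. As $\hat Z_y$ spans $\sM_y$, we get $\Gamma=0$, a contradiction.
\end{proof}

Consequently the geodesic equation is a holomorphic differential equation on the total space of $\sM$. So geodesics, parallel transport along them and the curvature tensor of $\sM$ all extend over $\sV\cap\sX_0$.

\begin{prop}\label{p.exp}
The map $\exp:\fm\times\Delta^*\to G\times\Delta^*$ extends to a holomorphic map $\Phi:\sigma^*\sM\to\sU$. Its restriction $\phi:\sM_x\to\sX_0$ has differential $\nu_x$ at $0$. For $0\neq e\in\hat Z_x$, the germ $s\mapsto\phi(se)$ parameterizes the minimal curve $[e]\in\sK_x$.
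\end{prop}

\begin{proof}
The geodesic flow gives the extension near $0\in\sM_x$. Since $\sU$ is affine over $\Delta$, Hartogs' theorem extends it everywhere. The other assertions follow by continuity.
\end{proof}

The germs of sections of $\sigma^*\sM$ form an $R$-lattice $M\subset\fm\otimes K$.

\begin{lem}\label{l.lattice}
After a base change and a conjugation by an element of $G(K)$, one of the following holds, with non-negative integer exponents.
\begin{itemize}
\item[(1)] $G$ is not of type $A$ or $C$, and $M=t^a\fg\otimes R$.
\item[(2)] $G$ is of type $A_n$, and $M={\rm diag}(t^{a_1},\dots,t^{a_{n+1}})\,\mathfrak{gl}_{n+1}(R)$.
\item[(3)] $G$ is of type $C_n$, and $M=\Sym^2L$. Here $L$ is spanned by the vectors $t^{a_i/2}v_{\pm i}$ for a symplectic basis $(v_{\pm i})$, and the $a_i$ are even.
\item[(4)] $G$ is of type $B_3$, and $M=(t^a\fl\oplus t^b\C^7)\otimes R$ with $a\neq b$. Here $\fg=\fl\oplus\C^7$ is the decomposition under $G_2$.
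\end{itemize}
\end{lem}

\begin{proof}
If $\sK_x\simeq Z$, the family $\sigma^*\sK$ is trivial. So $M$ is the image of $\fm\otimes R$ under a $K$-point of $\Aut^0(\hat Z)$. This gives (1) directly. It gives (2) by the theorem on elementary divisors, and (3) by the normal form of an alternating form over $R$.

Otherwise $\sK_x$ is horospherical. By \cite{PP10}, it has $h^1(T_{\sK_x})=1$ and admits a non-trivial $G_2$-equivariant deformation. After a base change, $\sigma^*\sK$ is therefore a pull-back of that deformation. Thus $G_2$ acts on $M$, through a homomorphism to $G$ defined over $K$. After a further base change, this homomorphism is conjugate to the standard one. This gives (4), where $a\neq b$ because $\sK_x\not\simeq Z$.

Finally, if $0\neq h\in\ft$ and $c<0$, then $\exp(t^ch)$ is not meromorphic in $t$. So Proposition \ref{p.exp} excludes negative exponents.
\end{proof}

\subsection{Degenerate VMRT and movable divisors}

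\begin{lem}\label{l.H}
Suppose that the VMRT of $\sX_0$ is linearly degenerate. Then there is a movable class $H\neq0$ on $\sX_0$ such that $H\cdot\theta^\vee=0$. Moreover $H\cdot\beta=0$ whenever $\overline{\phi(\sM_x)}$ contains a family of dimension $-K_X\cdot\beta$ of curves of class $\beta$, based at a very general point of $\sX_0$.
\end{lem}

\begin{proof}
The distribution ${\rm Im}\,\nu$ on $\sX_0$ is integrable, by \eqref{e.torsion} and Proposition \ref{p.connection}. An integrable distribution spanned by a VMRT has algebraic leaves \cite[Proposition 11]{HM98}. So it defines a non-constant rational fibration $f$ on $\sX_0$. Let $H$ be the pull-back of a very ample class under $f$. Geodesics are tangent to ${\rm Im}\,\nu$, so $f$ contracts $\phi(\sM_x)$.

A general free curve avoids the indeterminacy locus of $f$ \cite[II.3.7]{Ko96}. Hence the curves of class $\beta$ which are based at a very general point and meet this locus form a set of dimension less than $-K_X\cdot\beta$. This proves the second assertion, and the first is a special case.
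\end{proof}

\begin{prop}\label{p.nef}
If $-K_{\sX_0}$ is nef, then the VMRT of $\sX_0$ is linearly non-degenerate.
\end{prop}

\begin{proof}
Suppose not, and extend the class $H$ of Lemma \ref{l.H} to $\sX$. We work over the algebraic base curve. The divisor $-K_\sX$ is relatively nef and big, hence semiample. Let $\Theta$ be $1/m$ times a general member of $|-mK_\sX|$, for $m$ large and divisible. Then $(\sX,\sX_0+\Theta)$ is plt, $(\sX_0,\Theta|_{\sX_0})$ is terminal, and $K_\sX+\sX_0+\Theta$ is relatively ${\mathbb Q}$-linearly trivial. By \cite{BCHM10}, we may run a relative $H$-minimal model program. It ends with a Mori fibration, or with a model on which $H$ is semiample.

We claim that every step is a flip, and is an isomorphism near the generic point of each prime divisor of the old and the new central fiber. Assume this up to a model $\sX'$. Then $H$ is still movable on $\sX'_0$. The $H$-negative curves of $\sX_0'$ lie in its base locus, which has codimension at least two in $\sX'_0$. So the next contraction is small. Let $\sX''$ be its flip. The pair $(\sX'',\sX''_0+\Theta'')$ is crepant to the original one. Hence $\sX_0''$ is normal, and by adjunction each of its prime divisors has discrepancy $\leq0$ over $(\sX_0,\Theta|_{\sX_0})$. By terminality such a divisor already lies on $\sX_0$. This proves the claim.

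Thus $H$ becomes semiample on a small modification of $\sX$, and a multiple of $H$ is movable on $X$. The non-constant rational map which it defines contracts general curves of class $\theta^\vee$. This is impossible, because the tangent vectors of these curves span $\fg$.
\end{proof}

\section{Specializations with non-degenerate VMRT}

This section proves the following.

\begin{thm}\label{t.nondeg}
If the VMRT of $\sX_0$ is linearly non-degenerate, then either $\sX_0\simeq X$, or $G=\PGL_3$ and $\sX_0\simeq Y$.
\end{thm}

\subsection{The limit of the maximal torus}

Assume that $\nu_x$ is surjective. Then the lattice $\Lambda=\sigma^*T_{\sX/\Delta}\subset\fg\otimes K$ is the image of $M$, and $\exp$ identifies a neighborhood of the origin in this bundle with a neighborhood of $x$ in $\sX$. If all exponents in Lemma \ref{l.lattice} vanish, then $\sX\simeq X\times\Delta$ by Lemma \ref{l.MM}. So we assume that the largest exponent, now denoted by $a$, is positive.

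By Lemma \ref{l.MM}, conjugation by any element of $G$ preserving $\Lambda$ extends to $\sX$. This applies to $T$, or in case (4) to the regular subtorus $T\cap G_2$. Let $\sY$ be the component of the fixed locus of this torus which contains $\sigma$. It is smooth and projective over $\Delta$ \cite{Fo73}, with general fiber $\bar T$. Rational curves through $x$ are free in $\sY_0$, because $T_{\sY_0}$ is a direct summand of $T_{\sX_0}|_{\sY_0}$. So Lemma \ref{l.curves} applies to $\sY$. It also applies to the fixed components through $\sigma$ of finite groups acting on $\sY$.

There is a decomposition $\ft=\bigoplus_{j\leq a}\ft_j$ such that
\[
\Lambda\cap(\ft\otimes K)=\bigoplus_jt^j\ft_j\otimes R .
\]
Let $q:\ft\to\ft_a$ be the projection. We now describe $\ft_a$, and a subgroup $W'\subset W$ acting on $\sY$, in the four cases of Lemma \ref{l.lattice}. We write $\epsilon_i$ for the standard cocharacters of a classical group, and $r$ for the number of indices with $a_i=a$.
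\begin{itemize}
\item[(1)] $\ft_a=\ft$ and $W'=W$.
\item[(2)] For $j<a$, the space $\ft_j$ is spanned by the $\epsilon_i$ with $a_i=j$. The space $\ft_a$ is spanned by the $\epsilon_i-\epsilon_k$ with $a_i=a_k=a$, and $W'=\mathfrak S_r$. Here $r\geq2$: otherwise the relation $\sum_i t^a\epsilon_i=0$ would put a matrix of rank one in $\ker\nu_x$.
\item[(3)] $\ft_j$ is spanned by the $\epsilon_i$ with $a_i=j$, and $W'=W(C_r)$.
\item[(4)] $\ft_a$ is the plane $x_1+x_2+x_3=0$ or the line $\C(1,1,1)$, and $W'=W(G_2)$.
\end{itemize}
In each case $\ft_a$ is an irreducible $W'$-module which does not occur in $\ker q$.

We call a $W$-conjugate of a fundamental coweight a {\em ray}. A rational curve in $\bar T$ which meets $T$ has an order $\lambda_p$ at each $p\in\BP^1$. These orders are cocharacters with sum zero. The degree of the curve is $\sum_pc(\lambda_p)$, where
\[
c(\lambda)=\max_{w\in W}\langle wA,-\lambda\rangle .
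\]
We have $c(\lambda+\mu)\leq c(\lambda)+c(\mu)$, with equality only if $\lambda$ and $\mu$ lie in a common closed chamber.

The class of such a curve is recorded by its intersection numbers with the toric divisors, that is, by a multiset $S$ of rays with sum zero. Its degree is $c(S)=\sum_{\lambda\in S}c(\lambda)$, and its anticanonical degree in $\bar T$ is $|S|$. If the curve passes through $1$, it lies in the closure of the subtorus spanned by $S$. A based curve at $x$ in $\sY_0$ deforms to $\bar T$, so its class is also such a multiset.

For $\xi\in\ft_a$, let $\gamma_\xi(s)\in\sY_0$ be the limit of $\exp(t^as\xi)$. We call a finite multiset of cocharacters {\em admissible} if its sum is zero and its image under $q$ spans $\ft_a$.

\begin{lem}\label{l.simplex}
For general $\xi\in\ft_a$, the map $\gamma_\xi$ is a rational curve. Its class $S$ minimizes $c$ among admissible multisets. Moreover $|S|=\dim\ft_a+1$, the set $S$ is stable under $W'$, and $S\subset\ft_a$.
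\end{lem}

\begin{proof}
Let $S'$ be admissible. Choose numbers $b_\lambda$ with $\sum_{\lambda\in S'}b_\lambda q(\lambda)=\xi$. The curves
\[
\prod_{\lambda\in S'}\lambda(1+t^ab_\lambda s)=\exp\Big(t^as\sum_{\lambda\in S'}b_\lambda\lambda+O(t^{2a})\Big)
\]
have degree at most $c(S')$, and they converge to $\gamma_\xi$ near $s=0$. So the $\gamma_\xi$ form a family of rational curves, and $c(S)\leq c(S')$.

Conversely, deform $\gamma_\xi$ to based curves in $\bar T$. Their derivative at $s=0$ lies in the $K$-span of $S$, and it is congruent to $t^a\xi$ modulo $t\Lambda$. Hence $\xi$ lies in the span of $q(S)$. As $\xi$ is general, $S$ is admissible.

Suppose that $|S|>\dim\ft_a+1$. Then there is a relation $\sum_{\lambda\in S}m_\lambda q(\lambda)=0$ whose coefficients are not all equal. If $m_\lambda\neq m_\mu$, then replacing $\lambda,\mu$ by $\lambda+\mu$ gives another admissible multiset. By minimality, $\lambda$ and $\mu$ lie in a common chamber. Since the root system is irreducible, this implies $(\lambda,\mu)>0$. Now let $S_1\subsetneq S$ be a non-empty level set of $m$. The sums of $S_1$ and of $S\setminus S_1$ have positive scalar product. But they are opposite, a contradiction.

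So $|S|=\dim\ft_a+1$, and $q$ maps the span of $S$ isomorphically onto $\ft_a$. For $w\in W'$ we have $w\gamma_\xi=\gamma_{w\xi}$, hence $wS=S$. The span of $S$ is therefore a $W'$-module isomorphic to $\ft_a$, so it equals $\ft_a$.
\end{proof}

\subsection{Reduction to type $A$}

\begin{prop}\label{p.typeA}
The group $G$ is of type $A_n$, and $\Lambda=t^a\fg\otimes R$.
\end{prop}

\begin{proof}
Put $k=\dim\ft_a$. The group $W'$ permutes the $k+1$ elements of $S$ faithfully, so $|W'|\leq(k+1)!$. An irreducible Weyl group of rank $k$ satisfies this only if it is of type $A_k$. This excludes case (1), and cases (3) and (4) when $k\geq2$.

In case (2), suppose that $r\leq n$. A non-zero real vector of $\ft_a$ then has a positive, a negative and a zero coordinate. The coordinates of a ray take only two values, so $\ft_a$ contains no ray. Hence $r=n+1$, as asserted.

It remains to exclude cases (3) and (4) with $k=1$. In standard coordinates $A=(A_1,\dots,A_n)$, with $A_1>\dots>A_n>0$. In case (4), we have $S=\{\pm(1,1,1)\}$. But $\{\pm(1,0,0)\}$ is admissible and has smaller degree. In case (3), we may assume $\ft_a=\C\epsilon_n$, so that $S=\{\pm\epsilon_n\}$. If $n=2$, then $\{\pm\frac12(1,1)\}$ is admissible and has degree $A_1+A_2<2A_1=c(S)$.

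Finally let $G$ be of type $C_n$ with $n\geq3$. All sign changes act on $\sY$. Consider the fixed component through $\sigma$ of the first $n-2$ of them. Its general fiber is the toric surface with rays $(\pm1,0)$, $(0,\pm1)$, $(\pm1,\pm1)$ in the basis $\epsilon_{n-1},\epsilon_n$. For $b\in\C$, the curves
\[
\epsilon_{n-1}(1+t^{a_{n-1}}s)\,\epsilon_n(1+bt^as)
\]
have degree at most $3A_1+A_2<4A_1$. Near $s=0$ they converge to a based curve $\delta_b$. Let $S'$ be the class of $\delta_b$ for general $b$. Each of the eight rays has $c\geq A_1$, so $|S'|\leq3$.

The last sign change sends $\delta_b$ to $\delta_{-b}$, so it preserves $S'$. Both coordinates of $\delta_b'(0)$ are non-zero, so $S'$ does not lie on a coordinate axis. These conditions force $S'=\{(m,1),(m,-1),(-2m,0)\}$ with $m=\pm1$. But $(-2m,0)$ is not a ray.
\end{proof}

\subsection{The case of $A_n$}

\begin{proof}[Proof of Theorem \ref{t.nondeg}]
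By Proposition \ref{p.typeA}, we may assume that $G=\PGL_m$ with $m=n+1$, and that $\Lambda=t^a\fg\otimes R$ with $a>0$.

By Lemma \ref{l.MM}, the translations by $\exp(t^ah)$, $h\in\ft$, act on $\sY$. Their eigenvalues on sections of an ample bundle are congruent to $1$ modulo $t$. So they define an algebraic action of the vector group $\ft$ on $\sY_0$, and the orbit of $x$ is open and isomorphic to $\ft$. Hence the components of $\sY_0\setminus\ft$ form a basis of $\Pic\sY_0$ \cite[Theorem 2.5]{HT99}. Their number is the Picard number of $\bar T$, which is $2^m-m-1$.

Let $F\subset\ft$ be a non-zero intersection of root hyperplanes, with $F=\ft$ allowed. Apply the proof of Lemma \ref{l.simplex} to the fixed component through $\sigma$ of the pointwise stabilizer of $F$ in $W$. It shows that the class $S_F$ of a general line in $F$ consists of $\dim F+1$ rays spanning $F$. In particular, different subspaces $F$ give different classes.

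The based curves of class $S_F$ in $\sY_0$ form a smooth space of dimension $|S_F|=\dim F+1$. The curves $\gamma_\xi(s/(1+bs))$, with $\xi\in F$ and $b\in\C$, form a family of this dimension. So their translates are dense in a component of the space of free curves. A general member of this component meets $\sY_0\setminus\ft$ transversally at smooth points. Being a line, it meets this boundary only once. Thus $S_F$ belongs to the basis dual to the boundary components.

The subspaces $F$ correspond to the partitions of $\{1,\dots,m\}$ with at least two blocks. Hence this set has at most $2^m-m$ partitions in all. The partitions with at most one block of size $\geq2$ already number $2^m-m$, and there are others if $m\geq4$. So $m=3$.

We may choose $A=c_1\omega_1+c_2\omega_2$ with $c_1\neq c_2$. The inversion of $G$ extends to $X$, preserves $\Lambda$ and exchanges $\omega_1,\omega_2$. So we may assume $c_1>c_2>0$. Then $A$ is interior to the cone spanned by $\omega_1$ and $\omega_1+\omega_2$, so it is ample on $Y$. The chart of Proposition \ref{p.example} and the exponential chart at $x$ differ by a local isomorphism. Lemma \ref{l.MM} now gives $\sX\simeq\sX^{(a)}$.
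\end{proof}

\section{The exceptional groups and $\PGL_3$}\label{s.exc}

In this section $G$ is exceptional or $G=\PGL_3$, and we make no assumption on $\sX_0$.

We first note that $M=t^a\fm\otimes R$ for some $a\geq0$. For the exceptional groups this is Lemma \ref{l.lattice}. For $\PGL_3$, the largest exponent occurs at least twice by \eqref{e.kernel}, as before. Suppose that $a_1<a_2=a_3=a$. In $\PGL_3$ we have
\[
\exp(-st^aE_{33})=\exp(st^aE_{22}+st^aE_{11}),
\]
and $t^aE_{11}\in tM$. By Proposition \ref{p.exp}, the distinct points $[t^aE_{22}]$ and $[t^aE_{33}]$ of $\sK_x$ would then represent the same pointed curve, which is impossible.

\subsection{The case $a=0$}

\begin{prop}\label{p.a0}
If $a=0$, then $\sX_0\simeq X$.
\end{prop}

\begin{proof}
By Lemma \ref{l.MM}, it suffices to show that the VMRT is non-degenerate. By Proposition \ref{p.exp} and the affineness of $\sU$, the identity of $G\times\Delta^*$ extends to a morphism $\Psi:G\times\Delta\to\sU$. Let $\psi:G\to\sX_0$ be its restriction to $t=0$.

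{\em Step 1: the fibers of $\psi$ are orbits.} In the left trivialization, parallel transport from $1$ to $\exp u$ is $\Ad\exp(-u/2)$. By Proposition \ref{p.connection}, the left trivialization of $\Psi^*\sM$ therefore extends across $t=0$ near $1\in G$. So each $g$ near $1$ identifies $\sM_{\psi(g)}$ with $\fm$. Under this identification, the cone is $\hat Z$, the curvature is $-\frac14[[u,v],w]$, and the exponential map is $u\mapsto\psi(g\exp u)$. In particular, $\psi$ maps the family of curves of class $\theta^\vee$ through $g$ isomorphically onto $\sK_{\psi(g)}$.

Let $g,g'$ be near $1$, with $\psi(g)=\psi(g')$. The two identifications differ by an automorphism of $\hat Z$ which is close to the identity and preserves the curvature. For $\PGL_3$ it must preserve the center of $\fm$. So in all cases it has the form $c\Ad(k)$ with $c^2=1$, and hence $c=1$. Thus $\psi(gh)=\psi(g'khk^{-1})$ for all $h\in G$.

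Let $N$ be the identity component of the subgroup of $G\times G$ preserving $\psi$, and let $\fn$ be its Lie algebra. We have shown that $\ker d\psi_g=\fn\cdot g$ for general $g$. An element of $N$ fixing a point $g$ near $1$ acts trivially on $\sK_{\psi(g)}=Z$, so it is trivial. Hence the saturated subsheaf $\sF=\ker d\psi\subset T_X$ receives a generic isomorphism $\fn\otimes\sO_X\to\sF$.

{\em Step 2: $\psi$ preserves the classes of general free curves.} After our changes of trivialization, the Borel subgroup fixed in Section \ref{s.setup} is defined over $K$. It extends over $R$. Let $B_0\subset G\times G$ be its special fiber, with colors $C_j$. Since $x\notin\sC_j$, we have $\psi^*\sC_j=C_j\cap G$.

A general free curve $\gamma$ in $X$ meets $C_j$ only inside $G$. Hence $\omega_j\cdot(\psi\circ\gamma)\geq\omega_j\cdot\gamma$ for all $j$. On the other hand $A\cdot(\psi\circ\gamma)\leq A\cdot\gamma$ by Lemma \ref{l.curves}(ii). So $\psi\circ\gamma$ and $\gamma$ have the same class.

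{\em Step 3: $c_1(\sF)=0$.} The group $N$ preserves each $C_j$, so $N\subset B_0$. Each $B_0$-eigenfunction on $G$ extends to an eigenfunction on $G\times\Delta$ which is a unit at $(1,0)$. On $\sX$, its divisor near $x$ is a multiple of $\sX_0$, and restriction to $\sigma$ shows that the multiple is zero. So the eigenfunction is a pull-back under $\psi$, and it is $N$-invariant.

Therefore $N$ acts on the big cell $U^-\times{\mathbb A}^n\times U$ through an action on $U^-\times U$. It follows that $\fn\otimes\sO_X\to\sF$ is an isomorphism at the general point of each $D_j$. Thus $c_1(\sF)$ is represented by an effective divisor without boundary components. A non-zero divisor of this kind meets a general curve of class $\theta^\vee$, since the subgroups $\exp(\C e)$, $e\in\hat Z$, generate $G$.

Let $\gamma$ be a general curve of class $\theta^\vee$, based at a point $g$ near $1$. If $\gamma^*\sF$ had positive degree, it would have a non-zero section vanishing at $0$. This section would be an infinitesimal deformation of the based curve $\gamma$ killed by $\psi$, contrary to Step 1. So $c_1(\sF)=0$, and $\gamma^*\sF$ is trivial for every general free curve $\gamma$.

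{\em Conclusion.} Let $\beta$ be the class of a free curve in $X$. By Step 3, the map $\gamma\mapsto\psi\circ\gamma$ is generically an immersion on the space of curves of class $\beta$ based at a very general point $g$. By Step 2 it preserves the class. The point $\psi(g)$ is very general in $\sX_0$, because $\psi(1)=x$ is. If the VMRT were degenerate, Lemma \ref{l.H} would thus give $H\cdot\beta=0$.

These classes $\beta$ span $Q^\vee\otimes{\mathbb Q}$. Indeed, for general $b_\lambda$, the curves $\prod_{\lambda\in W\omega_j^\vee}\lambda(1+b_\lambda s)$ give multiples of all the fundamental coweights. So $H=0$, a contradiction.
\end{proof}

\subsection{Lines in the case $a>0$}

Let $a>0$. We regard $\phi$ as the map $\fg\to\sU\cap\sX_0$ given by $\phi(\xi)=\lim_{t\to0}\exp(t^a\xi)$. It is a polynomial map, because every regular function on $\sU$ pulls back to a Laurent series in $t$ with coefficients in $\C[\fg]$. Put
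\[
\gamma_{\xi,b}(s)=\phi\Big(\frac{s\,\xi}{1+bs}\Big)\qquad(\xi\in\fg,\ b\in\C).
\]
Let $P\subset\fg$ be the closed cone $G\cdot(\fg_1\oplus\fg_2)$ if $G$ is exceptional, and let $P=\fg$ if $G=\PGL_3$.

\begin{lem}\label{l.finite}
The map $(\xi,b)\mapsto\gamma_{\xi,b}$ has finite fibers on $(P\setminus0)\times\C$.
\end{lem}

\begin{proof}
We first show that $\phi$ contracts no line $\C\eta\subset P$. If $G$ is exceptional, there is a point $e\in\hat Z\setminus 0$ such that $\eta\in\fg_1\oplus\fg_2$ for a grading with $\fg_2=\C e$. If $G=\PGL_3$, we represent $\eta$ by a matrix of rank at most two. In both cases $\eta\in T_e\hat Z$ for some $e\neq 0$. We may assume $\eta\notin\C e$, since $\phi(\C e)$ is a minimal curve.

For $c\in\C$, consider the curves of class $\theta^\vee$ given by
\[
s\mapsto\exp(t^ac\eta)\exp(t^ase),\qquad\text{respectively}\qquad s\mapsto[I+t^a(c\eta+se)].
\]
Their value at $s=\infty$ is a boundary point $p_t$ which does not depend on $c$. In the first case, its image in $\BP\End(V_\lambda)$ is $[e^k]$ with $k=\langle\lambda,\theta^\vee\rangle$, because $\eta$ kills the image of $e^k$. In the second case, it is the normal direction $I+T_e\hat Z$ at $[e]\in Z$.

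As $t\to0$, these curves converge to $s\mapsto\phi(c\eta+se)$. Suppose that $\phi(\C\eta)=x$. For general small $c$, the limit is a based curve at $x$ of degree at most $A\cdot\theta^\vee$. So it is minimal, and by Lemma \ref{l.curves}(ii) it passes through $p_0=\lim p_t\notin\sU$.

These minimal curves move with $c$. Indeed, the non-zero tangent vector of $\sK_x$ at $[e]$ defined by $\eta$ is the normal field $s\,d\phi_{se}(\eta)$. So $d\phi_{se}(\eta)$ is not tangent to the curve. By bend-and-break \cite[II.5]{Ko96}, a family of minimal curves through both $x$ and $p_0$ degenerates to a reducible or non-reduced cycle through $x$. This is impossible.

Now embed $\sU\cap\sX_0$ in an affine space with origin $x$. We have shown that the homogeneous components of $\phi$ have no common zero on $P\setminus0$. So they define a finite map on $P$. Since $b$ is determined by the point at which $\gamma_{\xi,b}$ leaves $\sU$, the lemma follows.
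\end{proof}

\begin{prop}\label{p.A2}
If $G=\PGL_3$ and $a>0$, then the VMRT of $\sX_0$ is linearly non-degenerate.
\end{prop}

\begin{proof}
Let $\beta$ be the class of $\gamma_{\xi,0}$ for general $\xi$. This curve is the limit of $[I+t^as\xi]$, and also of $[I-t^as\xi]^{-1}$. The classes of these two curves are $3\omega_1^\vee$ and $3\omega_2^\vee$, in some order. Every non-zero dominant class other than $\theta^\vee$ dominates one of them. So $\beta\in\{\theta^\vee,3\omega_1^\vee,3\omega_2^\vee\}$ by Lemma \ref{l.curves}. These classes have anticanonical degrees $6,9,9$.

By Lemma \ref{l.finite}, the $\gamma_{\xi,b}$ form a family of dimension $9$. Hence $\beta\neq\theta^\vee$. If the VMRT were degenerate, the class $H$ of Lemma \ref{l.H} would vanish on both $\theta^\vee$ and $\beta$. So it would be zero, a contradiction.
\end{proof}

\subsection{Rigidity of $\bar G_2$, $\bar F_4$, $\bar E_6$, $\bar E_7$ and $\bar E_8$}

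Let $G$ be exceptional, and let $\alpha$ be the unique simple root not orthogonal to $\theta$. It is a long root at an end of the Dynkin diagram. So
\[
\kappa=2\theta^\vee-\alpha^\vee
\]
is the fundamental coweight of the neighboring node. Put $d=\dim\fg-\dim\fg_0$.

\begin{lem}\label{l.table}
We have $-K_X\cdot\kappa=d+1$. If $\beta\in Q^\vee$ is dominant and $-K_X\cdot\beta\geq d+1$, then $\beta\geq\kappa$.
\end{lem}

\begin{proof}
Write $\kappa=\omega_i^\vee$, and identify long roots with their coroots. Then $(\kappa,\kappa)=6$ and $(\beta,\kappa)=2\langle\theta,\beta\rangle-\langle\alpha,\beta\rangle$.

Suppose that $(\beta,\kappa)\geq6$. Then the coefficient of $\alpha_i^\vee$ in $\beta-\kappa$ is non-negative, and $\langle\alpha_j,\beta-\kappa\rangle\geq0$ for $j\neq i$. Since inverse Cartan matrices have non-negative entries, $\beta\geq\kappa$.

Suppose that $(\beta,\kappa)\leq5$ and $\beta\neq0$. The root $\alpha$ has coefficient $2$ in $\theta$, and no minuscule coweight lies in $Q^\vee$. Hence $\langle\theta,\beta\rangle=2$. The table lists these classes, with their anticanonical degrees in parentheses. Each degree is computed from $-K_X=2\rho+\sum\alpha_j$.

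\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|l|}
\hline
$G$ & $d$ & $\kappa$ & dominant $\beta\in Q^\vee$ with $\langle\theta,\beta\rangle=2$\\
\hline
$G_2$ & $10$ & $\omega_1^\vee\ (11)$ & $\omega_2^\vee\ (7)$\\
$F_4$ & $30$ & $\omega_2^\vee\ (31)$ & $\omega_1^\vee\ (17),\ \ \omega_4^\vee\ (23)$\\
$E_6$ & $42$ & $\omega_4^\vee\ (43)$ & $\omega_2^\vee\ (23),\ \ \omega_1^\vee+\omega_6^\vee\ (34)$\\
$E_7$ & $66$ & $\omega_3^\vee\ (67)$ & $\omega_1^\vee\ (35),\ \ \omega_6^\vee\ (53),\ \ 2\omega_7^\vee\ (56)$\\
$E_8$ & $114$ & $\omega_7^\vee\ (115)$ & $\omega_8^\vee\ (59),\ \ \omega_1^\vee\ (93)$\\
\hline
\end{tabular}
\end{center}
All degrees in the last column are less than $d+1$.
\end{proof}

\begin{prop}\label{p.exc}
If $G$ is exceptional, then $a=0$.
\end{prop}

\begin{proof}
Suppose that $a>0$. The roots $\theta-\alpha$ and $\alpha$ are the simple roots of a subalgebra $\mathfrak{sl}_3\subset\fg$. In it, put $\xi_0=E_{12}+E_{23}\in\fg_1$ and $e_0=E_{13}\in\fg_2$. The element $\xi_0$ belongs to an $\mathfrak{sl}_2$-triple with neutral element $2\theta^\vee$. So its orbit $O\subset P$ has dimension $d$. In ${\rm SL}_3$ we have
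\[
\exp(s\xi_0-\tfrac12s^2e_0)=I+s\xi_0,\qquad \exp(s\xi_0+\tfrac12s^2e_0)=(I-s\xi_0)^{-1}.
\]
The elementary divisors of these matrices at $s=\infty$ are $(s,s,s^{-2})$ and $(s^2,s^{-1},s^{-1})$. The corresponding cocharacters are $W$-conjugate to $-\kappa$ and $\kappa$. By the table, $\kappa$ is fixed by the opposition involution. So both curves have class $\kappa$ in $X$.

Let $\tilde O=G\cdot(\xi_0,e_0)\cup G\cdot(\xi_0,-e_0)\subset\fg\oplus\fg$. For $z=(\xi,e)\in\tilde O$ and $b\in\C$, put
\[
\delta_{z,b,t}(s)=\exp\big(t^a\varsigma\,\xi+\tfrac12t^{2a}\varsigma^2e\big),\qquad\varsigma=\frac{s}{1+bs}.
\]
For fixed $t\neq0$, these are pairwise distinct based curves of class $\kappa$. Since $-K_X\cdot\kappa=d+1$, the manifold $\tilde O$ has pure dimension $d$. So $\tilde O\to O$ has finite fibers, each with at least two points. As $t\to0$, the curve $\delta_{z,b,t}$ converges near $s=0$ to $\gamma_{\xi,b}$, which does not depend on $e$.

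Let $\beta$ be the class of $\gamma_{\xi,b}$ for general $\xi\in O$. By Lemmas \ref{l.finite} and \ref{l.curves}(i), $\beta$ is dominant and $-K_X\cdot\beta\geq d+1$. So $\beta\geq\kappa$ by Lemma \ref{l.table}. Lemma \ref{l.curves}(ii) gives $A\cdot\beta\leq A\cdot\kappa$. Hence $\beta=\kappa$.

Fix a general $\xi\in O$, and two points $z_1\neq z_2$ of $\tilde O$ above it. By Lemma \ref{l.curves}, the assignment $(z,b,t)\mapsto\delta_{z,b,t}$ is holomorphic near each $(z_i,0,0)$. It takes values in the space of based curves over $\Delta$, which is smooth of dimension $d+2$ at $\gamma_{\xi,0}$. This map has finite fibers, and its source also has dimension $d+2$. So it is open.

Disjoint neighborhoods of $(z_1,0,0)$ and $(z_2,0,0)$ therefore both cover a neighborhood of $\gamma_{\xi,0}$. This contradicts the injectivity for $t\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
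Part (i) follows from Propositions \ref{p.exc} and \ref{p.a0}. For (ii), Propositions \ref{p.a0} and \ref{p.A2} and Theorem \ref{t.nondeg} show that $X_0\simeq X$ or $X_0\simeq Y$. Proposition \ref{p.example} shows that $Y$ occurs, and that $-K_Y$ is nef but not ample. It is big because $(-K_Y)^8=(-K_X)^8>0$. In (iii), (a) implies (b) since $X$ is Fano, (b) implies (c) by Proposition \ref{p.nef}, and (c) implies (a) by Theorem \ref{t.nondeg}.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AH13]{AH13} Achar, Pramod; Henderson, Anthony: Geometric Satake, Springer correspondence, and small representations. Selecta Math. (N.S.) 19 (2013), 949--986.

\bibitem[BB96]{BB96} Bien, Fr\'ed\'eric; Brion, Michel: Automorphisms and local rigidity of regular varieties. Compositio Math. 104 (1996), 1--26.

\bibitem[BCHM10]{BCHM10} Birkar, Caucher; Cascini, Paolo; Hacon, Christopher; McKernan, James: Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. 23 (2010), 405--468.

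\bibitem[BF15]{BF15} Brion, Michel; Fu, Baohua: Minimal rational curves on wonderful group compactifications. J. \'Ec. polytech. Math. 2 (2015), 153--170.

\bibitem[BK05]{BK05} Brion, Michel; Kumar, Shrawan: {\em Frobenius splitting methods in geometry and representation theory}. Progress in Mathematics 231, Birkh\"auser, 2005.

\bibitem[dCP83]{dCP83} De Concini, Corrado; Procesi, Claudio: Complete symmetric varieties. Lecture Notes in Math. 996, Springer, 1983, 1--44.

\bibitem[dFH11]{dFH11} de Fernex, Tommaso; Hacon, Christopher: Deformations of canonical pairs and Fano varieties. J. Reine Angew. Math. 651 (2011), 97--126.

\bibitem[De77]{De77} Demazure, Michel: Automorphismes et d\'eformations des vari\'et\'es de Borel. Invent. Math. 39 (1977), 179--186.

\bibitem[Fo73]{Fo73} Fogarty, John: Fixed point schemes. Amer. J. Math. 95 (1973), 35--51.

\bibitem[FL24]{FL24} Fu, Baohua; Li, Qifeng: Rigidity of wonderful group compactifications under Fano deformations. J. Differential Geom. 128 (2024), 1085--1147.

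\bibitem[HT99]{HT99} Hassett, Brendan; Tschinkel, Yuri: Geometry of equivariant compactifications of ${\mathbb G}_a^n$. Internat. Math. Res. Notices 1999, no. 22, 1211--1230.

\bibitem[Hw97]{Hw97} Hwang, Jun-Muk: Rigidity of homogeneous contact manifolds under Fano deformation. J. Reine Angew. Math. 486 (1997), 153--163.

\bibitem[HL22]{HL22} Hwang, Jun-Muk; Li, Qifeng: Recognizing the $G_2$-horospherical manifold of Picard number 1 by varieties of minimal rational tangents. arXiv:2212.09226.

\bibitem[HL24]{HL24} Hwang, Jun-Muk; Li, Qifeng: Characteristic conic connections and torsion-free principal connections. J. Math. Pures Appl. (2024).

\bibitem[HM98]{HM98} Hwang, Jun-Muk; Mok, Ngaiming: Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation. Invent. Math. 131 (1998), 393--418.

\bibitem[HM02]{HM02} Hwang, Jun-Muk; Mok, Ngaiming: Deformation rigidity of the rational homogeneous space associated to a long simple root. Ann. Sci. \'Ec. Norm. Sup. 35 (2002), 173--184.

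\bibitem[HM05]{HM05} Hwang, Jun-Muk; Mok, Ngaiming: Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under K\"ahler deformation. Invent. Math. 160 (2005), 591--645.

\bibitem[Ke02]{Ke02} Kebekus, Stefan: Families of singular rational curves. J. Algebraic Geom. 11 (2002), 245--256.

\bibitem[Ko96]{Ko96} Koll\'ar, J\'anos: {\em Rational curves on algebraic varieties}. Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem[Li18]{Li18} Li, Qifeng: Deformation of the product of complex Fano manifolds. C. R. Math. Acad. Sci. Paris 356 (2018), 538--541.

\bibitem[MM64]{MM64} Matsusaka, Teruhisa; Mumford, David: Two fundamental theorems on deformations of polarized varieties. Amer. J. Math. 86 (1964), 668--684.

\bibitem[Pa09]{Pa09} Pasquier, Boris: On some smooth projective two-orbit varieties with Picard number 1. Math. Ann. 344 (2009), 963--987.

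\bibitem[PP10]{PP10} Pasquier, Boris; Perrin, Nicolas: Local rigidity of quasi-regular varieties. Math. Z. 265 (2010), 589--600.

\end{thebibliography}

\end{document}
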